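# A short proof that geometric modular action determines the translations and the spectrum condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchholz, Florig and Summers showed that the Condition of Geometric Modular Action yields, without any continuity assumption, a continuous unitary representation of the spacetime translations, and that modular stability then gives the spectrum condition. We give a simpler proof. The representation is defined by one commutator formula, and its group law is purely algebraic. It is continuous because positivity of the modular operator makes suitable matrix elements midpoint convex. The spectrum condition follows from Markov's inequality. An appendix gives a short proof of the geometric input that the original proof quotes.

## 1. The theorem

Let $x\cdot y=x_0y_0-\vec x\cdot\vec y$ on $\mathbb R^4$. A *null vector* always means a nonzero future-directed lightlike vector. A *wedge of type* $(k,l)$ is a set
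$$W=\{x:\ k\cdot x>a,\ \ l\cdot x<b\},$$
where $k,l$ are non-parallel null vectors and $a,b\in\mathbb R$. Types are taken up to positive rescaling of $k$ and $l$. The *edge* of $W$ is the plane $\{k\cdot x=a,\ l\cdot x=b\}$. Let $\lambda_W$ be the affine involution that fixes the edge pointwise and whose linear part is $-1$ on $\operatorname{span}(k,l)$.

We write $\dot g$ for the linear part of an affine map $g$. The proper and the proper orthochronous Poincaré groups are $\mathcal P_+$ and $\mathcal P_+^\uparrow$, and $\overline V_+$ is the closed forward light cone.

Let $\mathcal R(W)$ be von Neumann algebras indexed by the wedges, with a common cyclic and separating vector $\Omega$. In [BFS] they arise from the GNS representation of a state. Let $J_W,\Delta_W$ be their modular objects, and let $\mathcal J$ be the group generated by the $J_W$. The **Condition of Geometric Modular Action** (CGMA) consists of the following.

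- **(a)** The map $W\mapsto\mathcal R(W)$ is injective and order preserving.
- **(b)** If $V\cap W\ne\emptyset$, then $\Omega$ is cyclic for $\mathcal R(V)\cap\mathcal R(W)$. If $\Omega$ is cyclic for this algebra, then $\overline V\cap\overline W\neq\emptyset$.
- **(c)** Each $\operatorname{Ad}J_W$ leaves the set of wedge algebras invariant.
- **(d)** The group $\mathcal J$ acts transitively on this set.

In (b), $\Omega$ is automatically separating.

**Theorem** ([BFS, Propositions 3.5 and 3.6]). *Assume the CGMA.*

1. *There is a strongly continuous unitary representation $U:\mathbb R^4\to\mathcal J$ with*
$$U(x)\Omega=\Omega,\qquad U(x)\mathcal R(W)U(x)^{-1}=\mathcal R(W+x).$$
2. *If moreover $\Delta_W^{it}\in\mathcal J$ for all $W$ and $t$ (modular stability), then $\operatorname{sp}U\subset\overline V_+$ or $\operatorname{sp}U\subset-\overline V_+$.*

### Earlier proofs

Buchholz and Summers [BS1] first built translations from modular conjugations. Buchholz, Dreyer, Florig and Summers [BDFS] proved the theorem under an extra continuity assumption on the net, which [BFS] removed. The later paper [BS2] treats all of $\mathcal P_+$, but it assumes a locally generated net and relies on [BFS] for the translations. The simplest proof of the full theorem that I know of is therefore that of [BFS].

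That proof starts from Proposition 1 below, quoted from [BDFS], and has four steps.

1. It proves that $t\mapsto J_{W+tx}$ is continuous. This uses a convergence theorem for the modular conjugations of increasing algebras [DDFL], an identification of the limit algebra, and wedge duality.
2. It builds one-parameter groups over $\mathbb Q$ and extends the group law by continuity.
3. It shows that three candidates for the time translations agree.
4. It shows that the four coordinate groups commute.

Part 2 of the theorem is then quoted from [BDFS, Theorem 5.1.2].

### What is new

Only the proof is new. From the same starting point, Sections 3 and 4 replace the four steps by two short arguments.

- **One formula defines $U$ on all of $\mathbb R^4$.** The group law needs no continuity, rational approximation or gluing.
- **One inequality gives continuity**, namely $\langle A\Omega,JA\Omega\rangle\ge0$ for self-adjoint $A$. No limit algebras or convergence theorems for modular objects occur.

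The rest of the paper proves what [BFS] quotes. Section 5 proves part 2 without analytic continuation or the structure theory of half-sided modular inclusions. The appendix proves Proposition 1, whose derivation occupies some 24 pages of the preprint of [BDFS] (§§4.1–4.2). Apart from textbook material, the only external result used in the proof is Alexandrov's light-cone theorem, and it is needed only in the appendix.

## 2. Preliminaries

We use the basic facts of modular theory [BR, §2.5]. For a von Neumann algebra $\mathcal M$ with cyclic and separating vector $\Omega$, we have $\Delta^{it}\mathcal M\Delta^{-it}=\mathcal M$, $J\Omega=\Omega$, and
$$\Delta^{1/2}A\Omega=JA^*\Omega\quad(A\in\mathcal M),\qquad \Delta^{-1/2}B\Omega=JB^*\Omega\quad(B\in\mathcal M').\tag{1}$$
A unitary or antiunitary $X$ fixing $\Omega$ carries $J,\Delta$ to the modular objects of $X\mathcal MX^{-1}$.

**Proposition 1** ([BDFS]; proved in the appendix). *Under the CGMA there is a homomorphism $X\mapsto g_X$ of $\mathcal J$ onto $\mathcal P_+$ such that $X\mathcal R(W)X^{-1}=\mathcal R(g_XW)$ and $g_{J_W}=\lambda_W$.*

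This says nothing about continuity. It implies
$$XJ_WX^{-1}=J_{g_XW},\qquad X\Delta_WX^{-1}=\Delta_{g_XW}.\tag{2}$$
By (2), the kernel $\mathcal Z$ of $X\mapsto g_X$ is central in $\mathcal J$. Each $\lambda_W$ reverses time orientation, so $X$ is unitary exactly when $g_X\in\mathcal P_+^\uparrow$.

## 3. The representation

Let $\mathcal N\subset\mathcal J$ be the preimage of the translation group. For each $x\in\mathbb R^4$ choose $T_x\in\mathcal N$ lying over the translation by $x$. It is unique up to a factor in $\mathcal Z$.

**The group $\mathcal N$ is abelian.** As in Wigner's treatment of ray representations [Wig], we use Lorentz invariance of the commutator
$$c(x,y)=T_xT_yT_x^{-1}T_y^{-1}\in\mathcal Z .$$
Since $\mathcal Z$ is central, $c$ is independent of the choices and is a homomorphism in each variable. Conjugating by $X\in\mathcal J$ gives $c(\dot g_Xx,\dot g_Xy)=c(x,y)$.

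Two non-parallel null vectors $k,l$ are interchanged by a rotation through $\pi$ in the rest frame of $k+l$. Hence $c(k,l)=c(l,k)=c(k,l)^{-1}$. Applying this to $k/2$ and $l$ gives
$$c(k,l)=c(k/2,l)^2=1.$$
The null vectors not parallel to a given $k$ generate $\mathbb R^4$ as a group. So $c(k,\cdot)=1$ for every null $k$, and therefore $c=1$.

**Definition of $U$.** Choose $\Theta\in\mathcal J$ lying over the map $x\mapsto-x$, which belongs to $\mathcal P_+$. Put
$$U(x)=T_{x/2}\,\Theta\,T_{x/2}^{-1}\,\Theta^{-1}.\tag{3}$$
The map $T\mapsto T\cdot\Theta T^{-1}\Theta^{-1}$ is an endomorphism of the abelian group $\mathcal N$, and it is trivial on $\mathcal Z$. Hence $U$ is a homomorphism, independent of the choice of the $T_x$. Both $T_{x/2}$ and $\Theta T_{x/2}^{-1}\Theta^{-1}$ lie over the translation by $x/2$. So $U(x)$ is unitary, fixes $\Omega$, and carries $\mathcal R(W)$ to $\mathcal R(W+x)$.

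For $X\in\mathcal J$, the element $X\Theta X^{-1}$ belongs to $\Theta\mathcal N$, so it acts on $\mathcal N$ by conjugation exactly as $\Theta$ does. Conjugating (3) by $X$ therefore gives
$$XU(x)X^{-1}=U(\dot g_Xx).\tag{4}$$
In particular,
$$J_{W+x}J_W=U(x)J_WU(-x)J_W=U(x-\dot\lambda_Wx),\tag{5}$$
so $U$ is the representation constructed in [BFS].

## 4. Continuity

**Lemma 2.** *Let $\mathcal M$ be a von Neumann algebra with cyclic and separating vector $\Omega$ and modular conjugation $J$. Let $u$ be any homomorphism of $\mathbb R$ into the unitaries fixing $\Omega$. Suppose that $Ju(t)J=u(-t)$ and $u(t)\mathcal Mu(-t)\subset\mathcal M$ for $t\ge0$. Then $u$ is strongly continuous.*

*Proof.* The real vector space $K=\{A\Omega: A=A^*\in\mathcal M\}$ is invariant under $u(t)$ for $t\ge0$. By (1),
$$\langle v,Jv\rangle=\langle v,\Delta^{1/2}v\rangle\ge0\qquad(v\in K).\tag{6}$$
Fix $h\in K$ and put $f(t)=\langle u(t)h,Jh\rangle$ for $t\geq0$. Then
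$$\langle u(s)h,Ju(t)h\rangle=f(s+t).$$
Taking $v=u(t/2)h$ in (6) shows that $0\le f\le\|h\|^2$. Taking $v=u(s)h-u(t)h$ shows that
$$2f(s+t)\le f(2s)+f(2t).$$

Thus $f$ is bounded and midpoint convex, hence continuous on $(0,\infty)$. Indeed, if $n|\delta|\le t$, the sequence $j\mapsto f(t+j\delta)$, $|j|\le n$, has nondecreasing increments and values in $[0,\|h\|^2]$. This forces $|f(t+\delta)-f(t)|\le\|h\|^2/n$.

The real-bilinear form $\langle u(t)h,Jh'\rangle$ on $K$ is symmetric, because it equals $\langle h',Ju(t)h\rangle=\langle u(t)h',Jh\rangle$. By polarization it is continuous in $t>0$. Since $K$ and $JK$ are total, $u$ is weakly continuous at $t=1$. So $u(\delta)=u(-1)u(1+\delta)\to1$ weakly as $\delta\to0$, and for unitaries this implies strong convergence. ∎

Inequality (6) is the well-known reflection positivity of $J$ (see e.g. [C]). The continuity of bounded midpoint convex functions goes back to Jensen.

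Now let $l$ be a null vector and let $W$ be a wedge of some type $(k,l)$. Then $W+tl\subset W$ for $t\ge0$, and $\dot\lambda_Wl=-l$. By (4), Lemma 2 applies to $\mathcal M=\mathcal R(W)$ and $u(t)=U(tl)$. Since $\mathbb R^4$ has a basis of null vectors, $U$ is strongly continuous. **This proves part 1.**

## 5. The spectrum condition

Put $W_0=\{x_1>|x_0|\}$, $x_\pm=x_0\pm x_1$ and $x_\perp=(x_2,x_3)$. For $s\neq0$ let
$$\Lambda_s(x_+,x_-,x_\perp)=(sx_+,\,x_-/s,\,x_\perp).$$

**Lemma 3.** *A Poincaré transformation $g$ that commutes with the stabilizer of $W_0$ in $\mathcal P_+^\uparrow$ equals $\Lambda_s$ for some $s\ne0$.*

*Proof.* The stabilizer contains $\Lambda_2$ and the rotations of $x_\perp$. Their only common fixed point is $0$, so $g$ is linear. It commutes with the translations of $x_\perp$, so it fixes the $x_\perp$-plane pointwise. Finally, it preserves the two lightlike eigenlines of $\Lambda_2$ and the Minkowski form. ∎

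Assume modular stability. Let $\ell=(1,1,0,0)$ and $U(a\ell)=e^{iaP}$. Let $\mathcal R_a=\mathcal R(W_0+a\ell)$, with modular objects $J_a,\Delta_a$. By (a), $\mathcal R_a$ decreases strictly with $a$.

**The modular group acts by boosts.** By (2) and Lemma 3, $\Delta_0^{it}$ lies over some $\Lambda_{s(t)}$. The function $s$ is a homomorphism, and $s(t)=s(t/2)^2>0$.

If $s$ were discontinuous, there would be $r>1$ and $t_n\to0$ with $s(t_n)\ge r$, after changing the signs of some $t_n$. Every $A\in\mathcal R_1$ would then be the strong limit of the operators $\Delta_0^{it_n}A\Delta_0^{-it_n}\in\mathcal R_{s(t_n)}\subset\mathcal R_r$. This contradicts $\mathcal R_r\subsetneq\mathcal R_1$.

So $s(t)=e^{-\kappa t}$ for a real $\kappa$. By (2) and (4),
$$\Delta_a^{it}=U(a\ell)\Delta_0^{it}U(-a\ell)=e^{ia(1-e^{-\kappa t})P}\Delta_0^{it}.\tag{7}$$
If $\kappa=0$, then $\Delta_1=\Delta_0$. Applying (1) to $A\in\mathcal R_1$ gives $J_1=J_0$. Then $U(2\ell)=1$ by (5), contradicting (a). Hence $\kappa\ne0$.

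**The operator $\kappa P$ is positive.** By (7), for each $t$,
$$\Delta_a^{it/a}\longrightarrow e^{it\kappa P}\quad\text{strongly as }a\to\infty.\tag{8}$$
Fix $B\in\mathcal R_0'$. For $a>0$, let $\mu_a$ be the spectral measure of $a^{-1}\log\Delta_a$ in the vector $B\Omega$, and let $\mu$ be that of $\kappa P$. By (8) and Lévy's continuity theorem, $\mu_a\to\mu$ weakly. Since $B\in\mathcal R_a'$, formula (1) gives
$$\int e^{-a\xi}\,d\mu_a(\xi)=\|\Delta_a^{-1/2}B\Omega\|^2=\|B^*\Omega\|^2 .$$
For $\varepsilon>0$, Markov's inequality now yields
$$\mu\big((-\infty,-\varepsilon)\big)\le\liminf_{a\to\infty}\mu_a\big((-\infty,-\varepsilon)\big)\le\lim_{a\to\infty}e^{-a\varepsilon}\|B^*\Omega\|^2=0 .$$
The vectors $B\Omega$ are dense, so $\kappa P\ge0$.

Thus $\kappa\,p\cdot\ell\ge0$ for every $p\in\operatorname{sp}U$. By (4), $\operatorname{sp}U$ is rotation invariant, so the same inequality holds with any null vector in place of $\ell$. This means $\kappa\operatorname{sp}U\subset\overline V_+$. **This proves part 2.** ∎

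**Remarks.** That a dilation relation such as (7) forces positivity is Wiesbrock's converse [Wie] of Borchers' theorem. The limit (8) is a substitute, free of domain questions, for the known expression of $P$ as a difference of modular Hamiltonians; see [AZ, L].

Uniqueness of $U$ among covariant representations with the spectrum condition follows as usual from Borchers' theorem [Bo]. That theorem gives $Ju(t)J=u(-t)$ whenever $u(t)=e^{itH}$ fixes $\Omega$, $\pm H\ge0$, and $u(t)\mathcal Mu(-t)\subset\mathcal M$ for $t\ge0$. So let $\tilde U$ be a continuous covariant representation that fixes $\Omega$ and has spectrum in $\pm\overline V_+$. For $W$ of type $(k,l)$ we get $\tilde U(2l)=J_{W+l}J_W=U(2l)$, whence $\tilde U=U$.

## Appendix. Proof of Proposition 1

The overall plan is that of [BDFS]: pass from wedges to points, then use transitivity. We use only the modular facts recalled in Section 2, Lemma 3, and the following classical result.

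**Alexandrov's theorem** [A, BH]. *If a bijection of $\mathbb R^4$ and its inverse preserve lightlike separation, then it is a Poincaré transformation composed with a dilation.*

The linear forms bounded below on a wedge of type $(k,l)$ are given by the vectors $\alpha k-\beta l$ with $\alpha,\beta\ge0$. Such a vector is lightlike only if $\alpha\beta=0$. So $V\subset W$ holds exactly when the types agree and the parameters satisfy $a_V\ge a_W$ and $b_V\le b_W$. Two notions are therefore determined by inclusion alone.

- Two wedges have the same type, that is, are translates, exactly when they lie in a common wedge.
- We have $\overline V\subset W$, written $V\Subset W$, exactly when the wedges between $V$ and $W$ are not totally ordered.

By (a) and (c), each $X\in\mathcal J$ defines a permutation $\tau$ of the wedges by $X\mathcal R(W)X^{-1}=\mathcal R(\tau W)$.

### Step 1. $\tau$ and $\tau^{-1}$ preserve inclusion and disjointness

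Suppose $\mathcal R(V)\subset\mathcal R(W)$ but $V\not\subset W$. Some point of $V$ violates one of the two inequalities defining $\overline W$, so it lies in a wedge $Y$ with $\overline Y\cap\overline W=\emptyset$. By (b), $\Omega$ is cyclic for $\mathcal R(Y)\cap\mathcal R(V)$, hence for $\mathcal R(Y)\cap\mathcal R(W)$. This contradicts (b). So inclusion of wedges is equivalent to inclusion of algebras, and $\tau$ preserves it.

If $V$ meets $W$, choose intersecting wedges $V_*\Subset V$ and $W_*\Subset W$. By (b), the closures of $\tau V_*$ and $\tau W_*$ meet. Hence $\tau V$ meets $\tau W$. Both arguments apply equally to $\tau^{-1}$.

### Step 2. $\tau$ is induced by a Poincaré transformation

Say that $V$ *touches* $W$ if $V\cap W=\emptyset$ but every wedge $Y\Supset V$ meets $W$. A *star* is a set $\Sigma$ of wedges, one of each type, with the following property: for $V,W\in\Sigma$, if some translate of $V$ is disjoint from $W$, then $V$ touches $W$. By Step 1, $\tau$ permutes the stars.

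Let $\Sigma_x$ be the set of wedges whose edge contains $x$. We claim that *the stars are exactly the sets $\Sigma_x$.*

To see that $\Sigma_x$ is a star, take $x=0$, so that its members are open cones. If $v\in V\cap W$, then for each $y$ we have $tv\in(V+y)\cap W$ for large $t$. So $V$ is disjoint from $W$ as soon as some translate of $V$ is. Moreover, each $Y\Supset V$ is a neighbourhood of $0\in\overline W$, and so meets $W$.

Conversely, let $\Sigma$ be a star, with members $\{k\cdot x>a(k,l),\ l\cdot x<b(k,l)\}$. Three pairwise non-parallel null vectors $k,l,m$ are linearly independent. So wedges of types $(k,l)$ and $(m,k)$, with parameters $(a_1,b_1)$ and $(a_2,b_2)$, are disjoint exactly when $a_1\ge b_2$. They touch exactly when $a_1=b_2$. Hence $a(k,l)=b(m,k)$. Varying $l$ and $m$ shows that this value is a function $F(k)$ of $k$ alone, and $F(rk)=rF(k)$ for $r>0$.

Next let $k_1+k_2=l_1+l_2$, with four pairwise non-parallel null vectors. Up to a factor, this is their only linear relation. So wedges of types $(k_1,l_1)$ and $(k_2,l_2)$ are disjoint exactly when $a_1+a_2\ge b_1+b_2$, and they touch exactly when equality holds. Hence
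$$F(k_1)+F(k_2)=F(l_1)+F(l_2).\tag{9}$$

Consider the sphere of null vectors with $k_0=1$. Choose $x$ so that $F_0(k)=F(k)-k\cdot x$ vanishes at four non-coplanar points $p_1,\dots,p_4$ of this sphere. The function $F_0$ also satisfies (9). Any four distinct points of a circle are the ends of two crossing chords, so after positive rescaling they satisfy a relation $k_1+k_2=l_1+l_2$. Therefore $F_0$ vanishes on every circle on which it has three zeros.

In particular, $F_0$ vanishes on the circle $C$ through $p_1,p_2,p_3$. For any other point $q$, a plane through $q$, $p_4$ and the centre of $C$ cuts out a circle containing $p_4$ and two points of $C$. So $F_0(q)=0$. Thus $\Sigma=\Sigma_x$, and the claim is proved.

We can now define a bijection $g_X$ of $\mathbb R^4$ by $\tau\Sigma_x=\Sigma_{g_X(x)}$. The map $X\mapsto g_X$ is a homomorphism. For $x\ne y$ we have:

- $x\in W$ exactly when $V\Subset W$ for some $V\in\Sigma_x$;
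- $x-y$ is spacelike exactly when $\Sigma_x\cap\Sigma_y\ne\emptyset$;
- $x-y$ is not timelike exactly when some member of $\Sigma_x$ contains a member of $\Sigma_y$.

The first statement gives $\tau W=g_XW$. The other two show that $g_X$ and its inverse preserve lightlike separation, so Alexandrov's theorem applies. The group $G=\{g_X:X\in\mathcal J\}$ is generated by elements of square one, so no dilations occur. Thus $G$ is a subgroup of the Poincaré group.

### Step 3. $G$ contains $\mathcal P_+^\uparrow$

*Linear parts.* The Lorentz group acts on the sphere $\mathbb C\cup\{\infty\}$ of lightlike directions by Möbius and anti-Möbius maps, with kernel $\pm1$. By (d), $G$ is transitive on unordered pairs of distinct points of this sphere. Some generator acts as a nontrivial involution, and so interchanges two points. Hence $G$ is transitive on ordered pairs.

Place any chosen point at $\infty$. Its stabilizer acts as a transitive group $\Gamma$ of similarities of $\mathbb C$. Let $D\subset\mathbb C$ be the group of translations in $\Gamma$. We show that $D=\mathbb C$.

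If all orientation-preserving elements of $\Gamma$ are translations, then $D$ has at most two orbits in $\mathbb C$. So $D\supset2\mathbb C=\mathbb C$.

Otherwise, by transitivity, $\Gamma$ contains a map $\gamma_0(z)=\alpha z$ with $\alpha\neq1$. For every $w\in\mathbb C$ it also contains a conjugate $\gamma_w(z)=w+\alpha_w(z-w)$ with $\alpha_w\in\{\alpha,\bar\alpha\}$. The commutator $\gamma_w\gamma_0\gamma_w^{-1}\gamma_0^{-1}$ is the translation by $(1-\alpha)(1-\alpha_w)w$. Thus
$$\mathbb C=(1-\alpha)^{-2}D\ \cup\ |1-\alpha|^{-2}D.$$
No group is the union of two proper subgroups, so again $D=\mathbb C$.

So $G$ induces every parabolic Möbius map. These maps correspond to the null rotations, which generate the proper orthochronous Lorentz group $\mathcal L_+^\uparrow\cong PSL_2(\mathbb C)$. Each null rotation thus occurs, up to sign, as a linear part in $G$. Each is also the square of a null rotation, which removes the sign. Hence the linear parts of $G$ include $\mathcal L_+^\uparrow$.

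*Translations.* Take $g\in G$ with $\dot g=\Lambda_2$. Its action on the coordinates $(x_+,x_-)$ has a unique fixed point, so $g$ fixes exactly one translate of $W_0$. By (d), some $h\in G$ carries this translate to any prescribed one. The resulting conjugates $hgh^{-1}$ are pairwise distinct. Their linear parts are $\Lambda_2^{\pm1}$, because $\dot h$ permutes the two lightlike eigenlines of $\Lambda_2$. So two of them have the same linear part, and $G$ contains a translation $y\ne0$.

The group of translations in $G$ is $\mathcal L_+^\uparrow$-invariant, so we may assume $y_\parallel=(y_0,y_1,0,0)\ne0$. This group contains
$$(\Lambda_r+\Lambda_{1/r}-2)y=(r+r^{-1}-2)\,y_\parallel\qquad(r>0).$$
So it contains the line $\mathbb Ry_\parallel$ and all its images under $\mathcal L_+^\uparrow$, which span $\mathbb R^4$. Hence $G\supset\mathcal P_+^\uparrow$.

### Step 4. The generators are the reflections

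Put $\sigma_W=g_{J_W}$. Covariance of modular conjugations gives $g\sigma_Wg^{-1}=\sigma_{gW}$ for $g\in G$. By Step 3 and Lemma 3, $\sigma_{W_0}=\Lambda_s$ for some $s$, and $s^2=1$. If $s=1$, every $\sigma_W$ would be trivial, contradicting (d).

So $\sigma_{W_0}=\Lambda_{-1}=\lambda_{W_0}$, and conjugation gives $\sigma_W=\lambda_W$ for all $W$. These elements generate $G$ and lie in $\mathcal P_+\setminus\mathcal P_+^\uparrow$. Together with Step 3 this gives $G=\mathcal P_+$. ∎
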